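\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}
\usepackage[margin=3cm]{geometry}
\usepackage{indentfirst}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr F}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\d}{\,\mathrm{d}}

\title{A direct proof of global higher integrability for minimisers of convex functionals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

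\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koch's global $W^{1,q}$-regularity theorem for minimisers of $\int_\Omega F(x,Du)-f\cdot u\d x$, where $F$ has $(p,q)$-growth, is convex in the gradient and $\alpha$-H\"older continuous in $x$, and $q<\frac{(n+\alpha)p}{n}$. The minimiser is compared with its own local averages by means of an elementary Jensen inequality. No regularised problem, difference quotient of the minimiser or result on the Lavrentiev gap is needed. The proof covers pointwise and relaxed minimisers on Lipschitz domains, and it does not use the structure condition on the $x$-dependence in the original theorem.
\end{abstract}

\section{Introduction and results}
This paper concerns the integrability of the gradient of solutions to
\[
\min_{u\in W^{1,p}_g(\Omega,\R^m)}\F(u),\qquad \F(u)=\int_\Omega F(x,Du)-f\cdot u\d x.
\]
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $f\in L^{q'}(\Omega,\R^m)$, $g\in W^{1,q}(\Omega,\R^m)$ and $W^{1,p}_g=g+W^{1,p}_0$. We work under the following hypotheses.

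\textit{Let $0<\alpha\leq 1$ and $1<p\leq q<\frac{(n+\alpha)p}{n}$. The integrand $F$ is measurable in $x$ and of class $C^1$ in $z$, and there are $\mu,\nu,\Lambda>0$ with
\begin{gather}
F(x,z)-F(x,w)-\p_zF(x,w)\cdot(z-w)\geq\nu(\mu^2+|z|^2+|w|^2)^{\frac{p-2}{2}}|z-w|^2,\tag{H1}\label{H1}\\
|F(x,z)|\leq\Lambda(1+|z|^2)^{\frac q2},\tag{H2}\label{H2}\\
|F(x,z)-F(y,z)|\leq\Lambda|x-y|^\alpha(1+|z|^2)^{\frac q2}\tag{H3}\label{H3}
\end{gather}
for almost all $x,y\in\Omega$ and all $z,w\in\R^{n\times m}$.}

\begin{definition}
A \textbf{pointwise minimiser} is a map minimising $\F\colon W^{1,p}_g(\Omega)\to(-\infty,\infty]$. A \textbf{relaxed minimiser} is a map minimising, over $W^{1,p}_g(\Omega)$, the functional
\[
\overline\F(v)=\inf\Big\{\liminf_{j\to\infty}\F(v_j): v_j\in W^{1,q}_g(\Omega),\ v_j\rightharpoonup v\text{ in }W^{1,p}(\Omega)\Big\}.
\]
\end{definition}
In \cite{Koch} pointwise minimisers are sought in $W^{1,1}_g(\Omega)$. This makes no difference, since $F(\cdot,Du)\in L^1(\Omega)$ forces $Du\in L^p(\Omega)$, see \eqref{eq:coercive}.

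The regularity theory for $p<q$ goes back to Marcellini \cite{Marcellini}. For $x$-dependent integrands, Esposito, Leonetti and Mingione \cite{ELM} obtained interior $W^{1,q}$-regularity in the above range of exponents whenever the Lavrentiev gap vanishes. Esposito, Leonetti and Petricca \cite{ELP} showed that the gap does vanish locally under a condition related to one of Zhikov \cite{Zhikov}: for small $\e>0$ and $x\in\Omega$ there is $\hat y\in\overline{B_\e(x)\cap\Omega}$ with
\begin{equation}\tag{H4}\label{H4}
F(\hat y,z)\leq F(y,z)\qquad\text{for all }y\in\overline{B_\e(x)\cap\Omega},\ z\in\R^{n\times m}.
\end{equation}

The global result is due to Koch \cite{Koch}. He proved that $u\in W^{1,\frac{np}{n-\beta}}(\Omega)$ for all $\beta<\alpha$ in two situations: for relaxed minimisers if $g\in W^{1+\alpha,q}(\Omega)$, and for pointwise minimisers if $\Omega$ is of class $C^{1,\alpha}$, $g\in W^{1+\max(\alpha,1/q),q}(\Omega)$ and \eqref{H4} holds. The proof has two stages. A Besov estimate for minimisers of a regularised functional is derived by Savar\'e's method \cite{Savare} and passed to the limit. It is then transferred to pointwise minimisers using boundary diffeomorphisms and a mollification on a Whitney--Besicovitch covering. The first stage was developed further in \cite{IK}. The gap has since been excluded on Lipschitz domains under \eqref{H4} in \cite{Koch2}, and under other conditions in \cite{KRS,DFL,BBCLM}. To our knowledge, the existing proofs of the global theorem all go through both stages.

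We show that neither stage is necessary.

\begin{theorem}\label{thm:pointwise}
Let $\Omega$ be a bounded Lipschitz domain, $g\in W^{1+\alpha,q}(\Omega)$ and $f\in L^{q'}(\Omega)$. Assume \eqref{H1}--\eqref{H3} with $1<p\leq q<\frac{(n+\alpha)p}{n}$, and let $u$ be a pointwise minimiser. Then $u\in W^{1,q}(\Omega)$, and for each $0\leq\beta<\alpha$ there are $C,\gamma>0$, independent of $u$, $f$ and $g$, such that
\begin{equation}\label{eq:main}
\|u\|_{W^{1,\frac{np}{n-\beta}}(\Omega)}\leq C\big(1+\|g\|_{W^{1+\alpha,q}(\Omega)}+\|f\|_{L^{q'}(\Omega)}\big)^\gamma.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:relaxed}
Under the hypotheses of Theorem \ref{thm:pointwise} there is exactly one pointwise minimiser and exactly one relaxed minimiser, and they coincide. In particular the relaxed minimiser lies in $W^{1,q}(\Omega)$ and satisfies \eqref{eq:main}.
\end{theorem}

These statements contain Theorems 2 and 1 of \cite{Koch}, respectively. Condition \eqref{H4} and the extra regularity of $\Omega$ and $g$ are not assumed. The energy of $u$, which appears on the right-hand side of the estimates in \cite{Koch}, is not needed in \eqref{eq:main}.

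The idea of the proof is as follows. Suppose $Du\in L^r$ and let $u_\e$ be an average of $u$ at scale $\e$ with the correct boundary values. Convexity and \eqref{H3} give
\[
\F(u_\e)-\F(u)\lesssim\e^{\alpha-\frac nr(q-r)_+}.
\]
Up to a small error, $|Du_\e|\lesssim\e^{-n/r}$. Hence $Du$ is far from $Du_\e$ wherever $|Du|\gg\e^{-n/r}$, and by minimality and \eqref{H1} the energy difference bounds the measure of that set. This improves $r$ by a fixed amount, so finitely many repetitions prove the theorem.

Several ingredients have precedents. Translating into an exterior cone and using minimality in place of the equation comes from \cite{Savare,Koch}. Mollification combined with Jensen's inequality is the usual way of excluding the gap, see \cite{Zhikov,ELM,ELP} and the recent \cite{HO}. The closest result to our Lemma \ref{lem:jensen} is the anisotropic Jensen inequality of H\"ast\"o \cite[Corollary 1.3]{Hasto}. It already requires no condition like \eqref{H4}, and it also rests on controlling a convex function linearly outside a bounded set. These inequalities lose a multiplicative constant, which is harmless for approximation. Lemma \ref{lem:jensen} has only an additive error, and this is what produces a rate. Regularity was deduced from the rate of convergence in Jensen's inequality in \cite{PPR}; see also \cite{CKP} for convolution arguments in the autonomous $(p,q)$-setting. Passing from a rate of approximation to a bound on level sets is a standard device of real interpolation.

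Section \ref{sec:prelim} contains standard facts and the averaging operator. Theorems \ref{thm:pointwise} and \ref{thm:relaxed} are proved in Sections \ref{sec:pointwise} and \ref{sec:relaxed}. Section \ref{sec:examples} records a variant of \eqref{H1} and an example.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and function spaces}
We fix $\beta\in[0,\alpha)$ and put $\bar r=\frac{np}{n-\beta}$ and $G=\|g\|_{W^{1+\alpha,q}(\Omega)}$. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $t_+=\max(t,0)$. Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $n,m,\mu,\nu,\Lambda,\Omega$ and the exponents involved, but never on $u,f,g$ or $\e$. For $r\geq p$ set
\[
\theta=\theta(r)=n\Big(\frac1r-\frac1q\Big)_+,\qquad\text{so that}\qquad q\theta=\frac nr(q-r)_+<\alpha.
\]
In particular $\theta(p)<1$, and Sobolev's inequality gives
\begin{equation}\label{eq:sobolev}
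\|v\|_q\lesssim\|Dv\|_p\qquad\text{for }v\in W^{1,p}_0(\Omega).
\end{equation}
Maps in $W^{1,p}_0(\Omega)$ are extended by zero. We extend $g$ to a map in $W^{1+\alpha,q}(\R^n)$ that is supported in a fixed ball and has norm at most $CG$. Then
\begin{equation}\label{eq:g}
\|Dg(\cdot+h)-Dg\|_{L^q(\R^n)}\lesssim|h|^\alpha G,\qquad \|g\|_{W^{1,s}(\R^n)}\lesssim G\quad\text{for }1\leq s\leq\max(q,\bar r).
\end{equation}
The second bound is the Sobolev embedding, which applies as $\frac1{\bar r}>\frac1q-\frac\alpha n$. These facts can be found in \cite{Grisvard,Triebel}.

\subsection{Properties of the integrand}
By \eqref{H1}, $F(x,\cdot)$ is strictly convex. Like any convex function obeying \eqref{H2}, it satisfies
\begin{equation}\label{eq:lip}
|F(x,z)-F(x,w)|\lesssim(1+|z|+|w|)^{q-1}|z-w|.
\end{equation}
Apart from strict convexity, we use \eqref{H1} only through the inequality
\begin{equation}\label{eq:midpoint}
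F(x,z)+F(x,w)-2F\big(x,\tfrac{z+w}2\big)\geq c|z|^p\qquad\text{if }|z|\geq\max(1,2|w|).
\end{equation}
To see it, let $\zeta=\frac{z+w}2$, add \eqref{H1} for the pairs $(z,\zeta)$ and $(w,\zeta)$, and note that $|\zeta|\leq|z|$ and $|z-\zeta|\geq|z|/4$. Convexity, \eqref{H2} and \eqref{eq:lip} give $F(x,z/2)\geq-C(1+|z|)$. As $p>1$, taking $w=0$ in \eqref{eq:midpoint} therefore yields
\begin{equation}\label{eq:coercive}
F(x,z)\geq c|z|^p-C\qquad\text{for all }z.
\end{equation}

\subsection{Averages that preserve boundary values}
There are open sets $U_1,\dots,U_N$ covering $\overline\Omega$, balls $B^1,\dots,B^N\subset B_1(0)$ and $\e_0\in(0,1]$ such that
\begin{equation}\label{eq:cone}
x\in U_i\setminus\Omega,\quad h\in B^i,\quad 0<\e\leq\e_0\qquad\Longrightarrow\qquad x+\e h\notin\Omega.
\end{equation}
Indeed, in a neighbourhood $V$ of a boundary point and in suitable coordinates, $\Omega$ is the set $\{x_n<\phi(x')\}$ with $\phi$ $L$-Lipschitz. Take $U_i\Subset V$ and $B^i\subset\{h_n>L|h'|\}$. Finitely many such sets cover $\p\Omega$, and we add $U_N=\Omega$ with an arbitrary ball.

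Choose $\psi_i\in C_c^\infty(U_i)$ with $\psi_i\geq0$ and $\sum_i\psi_i=1$ on $\Omega$. For $v\in L^1_{\rm loc}(\R^n)$ define
\[
A^i_\e v(x)=\fint_{B^i}v(x+\e h)\d h,\qquad A_\e v=\sum_{i=1}^N\psi_iA^i_\e v.
\]

\begin{lemma}\label{lem:average}
Let $0<\e\leq\e_0$ and $r\geq p$. The following hold, and {\rm(i)} and {\rm(ii)} remain true with $A_\e$ in place of $A_\e^i$.
\begin{enumerate}
\item $\|A^i_\e v\|_\infty\lesssim\e^{-n/r}\|v\|_{L^r(\R^n)}$ and $\|A^i_\e v\|_q\lesssim\e^{-\theta}\|v\|_{L^r(\R^n)}$.
\item $\|A^i_\e v-v\|_q\lesssim\e^{1-\theta}\|Dv\|_{L^r(\R^n)}$ for $v\in W^{1,p}_0(\Omega)$.
\item If $v\in W^{1,p}_0(\Omega)$, then $A_\e v\in W^{1,q}_0(\Omega)$.
\item If $J\in L^1(\R^n)$ vanishes outside $\Omega$, then $\int_\Omega A_\e J\d x\leq\int_\Omega J\d x+C\e\|J\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is Young's convolution inequality, combined with H\"older's inequality on $\Omega$ if $r>q$. Item (ii) follows from (i), since $|A^i_\e v-v|\leq\int_0^\e A^i_t|Dv|\d t$ and $\theta<1$.

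By \eqref{eq:cone}, if a function vanishes outside $\Omega$, so does its image under $A_\e$. In (iii), $A_\e v$ is therefore a $C^1(\R^n)$-map vanishing on $\p\Omega$. In (iv) we may integrate over $\R^n$ and change variables:
\[
\int_\Omega A_\e J\d x=\int_\Omega J(y)\sum_i\fint_{B^i}\psi_i(y-\e h)\d h\d y.
\]
For $y\in\Omega$ the sum differs from $1$ by at most $C\e$.
\end{proof}

\section{Regularity of pointwise minimisers}\label{sec:pointwise}
\subsection{Technical lemmas}
We start with a Jensen inequality for a family of convex functions that are close to one another.

\begin{lemma}\label{lem:jensen}
Let $\rho$ be a probability measure and $Z\in L^1(\rho;\R^{n\times m})$. Let $\Phi$ and $\Phi_y$ be convex functions on $\R^{n\times m}$ such that $y\mapsto\Phi_y(Z(y))$ is integrable and
\[
|\Phi_y(z)-\Phi(z)|\leq\delta(1+|z|)^q\qquad\text{for $\rho$-almost all $y$ and all $z$.}
\]
Then
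\[
\Phi\Big(\int Z\d\rho\Big)\leq\int\Phi_y(Z(y))\d\rho(y)+7\cdot2^q\delta\Big(1+\int|Z|\d\rho\Big)^q.
\]
\end{lemma}
\begin{proof}
Put $z_0=\int Z\d\rho$, $R=1+\int|Z|\d\rho$ and $\eta=\delta(2R)^q$, so that $|\Phi_y-\Phi|\leq\eta$ on $B_R(z_0)$. Let $\xi$ be a subgradient of $\Phi$ at $z_0$. Given any $z$, set
\[
t=\frac{R}{R+|z-z_0|}\in(0,1],\qquad z_t=z_0+t(z-z_0)\in B_R(z_0).
\]
Using the convexity of $\Phi_y$, the bound on $B_R(z_0)$ and the convexity of $\Phi$ in turn, we get
\begin{align*}
\Phi_y(z)\geq\Phi_y(z_0)+\frac{\Phi_y(z_t)-\Phi_y(z_0)}{t}
&\geq\Phi(z_0)-\eta+\frac{\Phi(z_t)-\Phi(z_0)-2\eta}{t}\\
&\geq\Phi(z_0)+\xi\cdot(z-z_0)-3\eta-2\eta\frac{|z-z_0|}{R}.
\end{align*}
Take $z=Z(y)$ and integrate. The linear term vanishes, and $\int|Z-z_0|\d\rho\leq2R$.
\end{proof}

For the rest of this section $u$ is a pointwise minimiser and $v=u-g\in W^{1,p}_0(\Omega)$. Thus $u=g+v$ is defined on $\R^n$ and equals $g$ outside $\Omega$. For $p\leq r\leq\bar r$ let
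\[
K_r=1+\|Du\|_r+G+\|f\|_{q'}^{\frac1{q-1}}.
\]
By \eqref{eq:g}, the $L^r(\R^n)$-norms of $Du$ and $Dv$ are at most $CK_r$. The next lemma constructs the competitor and estimates its energy.

\begin{lemma}\label{lem:comparison}
Let $p\leq r\leq\bar r$ and suppose $K=K_r<\infty$. For $0<\e\leq\e_0$ the map $u_\e=g+A_\e v$ belongs to $W^{1,q}_g(\Omega)$, and $E_\e=Du_\e-A_\e Du$ satisfies
\begin{equation}\label{eq:comparison}
\F(u_\e)-\F(u)+\|E_\e\|_q^q\lesssim K^q\e^{\alpha-q\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lem:average}(iii) gives $u_\e\in W^{1,q}_g(\Omega)$. Since $\sum_iD\psi_i=0$ in $\Omega$,
\[
E_\e=(Dg-A_\e Dg)+\sum_i(A^i_\e v-v)\otimes D\psi_i.
\]
Hence by \eqref{eq:g} and Lemma \ref{lem:average}(i), (ii),
\begin{equation}\label{eq:E}
\|E_\e\|_q\lesssim K(\e^\alpha+\e^{1-\theta})\lesssim K\e^{\alpha-\theta},\qquad \big\|A_\e|Du|\big\|_q\lesssim K\e^{-\theta}.
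\end{equation}
As $\e\leq1$, this settles the term $\|E_\e\|_q^q$. By \eqref{eq:lip}, H\"older's inequality, \eqref{eq:E} and Lemma \ref{lem:average}(ii),
\begin{gather*}
\int_\Omega|F(x,Du_\e)-F(x,A_\e Du)|\d x\lesssim(K\e^{-\theta})^{q-1}K\e^{\alpha-\theta}=K^q\e^{\alpha-q\theta},\\
\int_\Omega|f\cdot(u_\e-u)|\d x\leq K^{q-1}\|A_\e v-v\|_q\lesssim K^q\e^{1-\theta}\leq K^q\e^{\alpha-q\theta}.
\end{gather*}
It remains to show that
\begin{equation}\label{eq:claim}
\int_\Omega F(x,A_\e Du)\d x\leq\int_\Omega F(x,Du)\d x+CK^q\e^{\alpha-q\theta}.
\end{equation}

Let $J=F(\cdot,Du)-F(\cdot,Dg)$ in $\Omega$ and $J=0$ elsewhere. From $\F(u)\leq\F(g)$ and \eqref{eq:sobolev} we obtain $\int_\Omega J\d x\leq\int_\Omega f\cdot v\d x\lesssim K^q$. Also $J\geq-C(1+|Dg|^q)$ by \eqref{eq:coercive} and \eqref{H2}. Therefore $\|J\|_1\lesssim K^q$.

For $x\in\Omega$ let $\rho_x$ be the probability measure with $\int\varphi\d\rho_x=A_\e\varphi(x)$ for all $\varphi$. It has a bounded density and is concentrated on $B_\e(x)$. Set
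\[
\Phi=F(x,\cdot),\qquad \Phi_y=\begin{cases}F(y,\cdot)&\text{if }y\in\Omega,\\ F(x,\cdot)&\text{if }y\notin\Omega.\end{cases}
\]
By \eqref{H3}, for almost every $x$ Lemma \ref{lem:jensen} applies with $\rho=\rho_x$, $Z=Du$ and $\delta=\Lambda\e^\alpha$. Since $Du=Dg$ outside $\Omega$, we have for $\rho_x$-almost every $y$, inside or outside $\Omega$,
\[
\Phi_y(Du(y))=J(y)+\Phi_y(Dg(y))\leq J(y)+F(x,Dg(x))+C\,T(x,y).
\]
The inequality follows from \eqref{H3} and \eqref{eq:lip}, with
\[
T(x,y)=\e^\alpha b^q+b^{q-1}|Dg(y)-Dg(x)|,\qquad b=1+|Dg(x)|+|Dg(y)|.
\]
Lemma \ref{lem:jensen} now gives
\[
F(x,A_\e Du(x))\leq A_\e J(x)+F(x,Dg(x))+C\int T(x,y)\d\rho_x(y)+C\e^\alpha\big(1+A_\e|Du|(x)\big)^q.
\]
We integrate this over $\Omega$. By Lemma \ref{lem:average}(iv), the first two terms on the right contribute at most $\int_\Omega F(x,Du)\d x+CK^q\e$. By H\"older's inequality and \eqref{eq:g}, the third contributes at most
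\[
C\sum_i\fint_{B^i}\int_\Omega T(x,x+\e h)\d x\d h\lesssim K^q\e^\alpha.
\]
By \eqref{eq:E}, the last contributes at most $CK^q\e^{\alpha-q\theta}$. This proves \eqref{eq:claim}.
\end{proof}

Minimality turns this energy bound into a gain of integrability.

\begin{lemma}\label{lem:gain}
Let $p\leq r\leq\bar r$, suppose $K=K_r<\infty$, and put $s(r)=p+\frac{\alpha r}{n}-(q-r)_+$. Then $\|Du\|_\sigma\lesssim K^{q/p}$ whenever $p\leq\sigma<s(r)$.
\end{lemma}
\begin{proof}
Let $\tau\geq\tau_0=\e_0^{-n/r}$ and $\e=\tau^{-r/n}$, so that $\e^{\alpha-q\theta}=\tau^{p-s(r)}$. By Lemma \ref{lem:average}(i) there is a constant $C_0\geq1$ with $\|A_\e Du\|_\infty\leq C_0K\tau$. Put $\lambda=4C_0K\tau\geq4$. Since $Du_\e=A_\e Du+E_\e$, we have, as subsets of $\Omega$,
\[
\{|Du|>\lambda\}\subset S\cup\{|E_\e|>\lambda/4\},\qquad S=\{|Du|>\lambda,\ |Du_\e|\leq\lambda/2\}.
\]
Using \eqref{eq:midpoint} on $S$, convexity on $\Omega\setminus S$, and then the minimality of $u$, we find
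\[
c\lambda^p|S|\leq\F(u)+\F(u_\e)-2\F\big(\tfrac{u+u_\e}2\big)\leq\F(u_\e)-\F(u).
\]
Moreover $(\lambda/4)^p|\{|E_\e|>\lambda/4\}|\leq\|E_\e\|_q^q$, because $\lambda/4\geq1$ and $p\leq q$. Thus \eqref{eq:comparison} yields
\[
|\{|Du|>4C_0K\tau\}|\lesssim\lambda^{-p}K^q\tau^{p-s(r)}\lesssim K^{q-p}\tau^{-s(r)}\qquad\text{for all }\tau\geq\tau_0.
\]
For $\tau<\tau_0$ we bound this measure by $|\Omega|$. Multiplying by $\tau^{\sigma-1}$ and integrating in $\tau$ gives $\|Du\|_\sigma^\sigma\lesssim K^{\sigma+q-p}\leq K^{\sigma q/p}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pointwise}}
\begin{proof}
From $\F(u)\leq\F(g)$, \eqref{eq:coercive}, \eqref{H2} and \eqref{eq:sobolev} we get
\[
\|Du\|_p^p\lesssim1+G^q+\|f\|_{q'}(\|Du\|_p+G).
\]
By Young's inequality, $K_p\lesssim(1+G+\|f\|_{q'})^{\gamma_0}$ for some $\gamma_0=\gamma_0(p,q)$. For every $r\in[p,\bar r]$,
\[
s(r)-r=\min\Big\{p+\frac{\alpha r}n-q,\ p-\frac{(n-\alpha)r}{n}\Big\}\geq\min\Big\{\frac{(n+\alpha)p}{n}-q,\ \frac{(\alpha-\beta)p}{n-\beta}\Big\}=:2\kappa>0.
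\]
Put $r_k=\min(p+k\kappa,\bar r)$. Then $r_{k+1}<s(r_k)$, so Lemma \ref{lem:gain} gives $K_{r_{k+1}}\lesssim K_{r_k}^{q/p}$. After finitely many steps $r_k=\bar r$, and hence
\[
\|Du\|_{\bar r}\lesssim(1+G+\|f\|_{q'})^\gamma,\qquad\gamma=\gamma_0(q/p)^k.
\]
Poincar\'e's inequality for $v$ and \eqref{eq:g} give $\|u\|_{\bar r}\lesssim\|Du\|_{\bar r}+G$, which proves \eqref{eq:main}. Finally, $\bar r\geq\frac{(n+\beta)p}{n}\geq q$ for $\beta$ close to $\alpha$, so $u\in W^{1,q}(\Omega)$.
\end{proof}

\section{Regularity of relaxed minimisers}\label{sec:relaxed}
Since the pointwise minimiser is regular, the relaxed problem needs no separate estimate.

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
On $W^{1,p}_g(\Omega)$ the functional $\F$ is strictly convex where finite. By \eqref{eq:sobolev}, \eqref{eq:coercive} and Fatou's lemma it is coercive and lower semicontinuous, hence weakly lower semicontinuous. It follows that $\F$ has a unique minimiser $u$ and that $\F\leq\overline\F$.

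By Theorem \ref{thm:pointwise}, $u-g$ is a $W^{1,q}$-map with zero trace, so $u\in W^{1,q}_g(\Omega)$. The constant sequence is thus admissible in the definition of $\overline\F(u)$. For every $\tilde u\in W^{1,p}_g(\Omega)$ other than $u$ we conclude that
\[
\overline\F(u)\leq\F(u)<\F(\tilde u)\leq\overline\F(\tilde u).\qedhere
\]
\end{proof}

\section{Alternatives to \texorpdfstring{\eqref{H1}}{(H1)} and an example}\label{sec:examples}
The proofs use only \eqref{H2}, \eqref{H3}, strict convexity and \eqref{eq:midpoint}. Both theorems therefore remain true if the right-hand side of \eqref{H1} is replaced by
\[
\nu\sum_{i=1}^n(\mu^2+|z_i|^2+|w_i|^2)^{\frac{p_i(x)-2}{2}}|z_i-w_i|^2,\qquad p\leq p_i(x)\leq q,
\]
where $z_i\in\R^m$ are the rows of $z$. This is the type of anisotropic and variable exponent ellipticity considered in \cite[Section 5]{Koch}. To verify \eqref{eq:midpoint}, let $\zeta=\frac{z+w}{2}$ and pick $i$ with $|z_i-\zeta_i|\geq|z-\zeta|/\sqrt n$. The $i$-th term for the pair $(z,\zeta)$ is then comparable to $|z|^{p_i(x)}\geq|z|^p$.

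An example covered by Theorem \ref{thm:pointwise} is
\[
F(x,z)=(1+|z|^2)^{\frac p2}+|M(x)z|^q,
\]
where $M$ is any $C^{0,\alpha}(\overline\Omega)$-field of linear maps on $\R^{n\times m}$, possibly degenerate. Condition \eqref{H4} fails for it in general. For $n=2$, $m=1$ and $|M(x)z|=|z_1\cos x_1+z_2\sin x_1|$, it would force the kernel of $M(y)$ to be independent of $y$ in small balls.

\end{document}
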